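# Stress criterion for the morphological stability of strained multilayers with wetting and unequal elastic constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a periodic strained multilayer can grow flat, allowing any number of layers per period, different cubic elastic constants in each, and any thickness-dependent wetting energy. For short periods, linearly stable growth is possible if and only if the mean misfit stress and its mobility-weighted mean do not have the same sign. We also obtain in closed form the high-rate stability boundary computed numerically by Huang, Kandel, and Desai, and show that its shift with wetting disappears when the wetting energy is fully linearized. Elastic contrast shifts the boundary in the same direction, to a compressive global strain of 0.8% for AlAs/InAs/InP(001). Stress-balanced multilayers with strong wetting are stable at every deposition rate.

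---

Coherent stacks of tensile and compressive layers often ripple as they grow, because an undulating surface releases misfit stress. In short-period superlattices such as AlAs/InAs on InP(001), the ripples produce lateral composition modulations whose form depends on the global strain [1]. Both the growth of flat superlattices and the use of these modulations as quantum wires require knowing which stacks are stable.

Shilkrot, Srolovitz, and Tersoff showed that the strain fields of buried interfaces can stabilize the growing surface [2]. Huang and Desai solved the elastic problem recursively and related the asymmetry between tension and compression to the surface mobilities [3]. Huang, Kandel, and Desai (HKD) [4] added the wetting energy of Ref. [5]. They found numerically that it stabilizes some globally compressive films, in qualitative agreement with experiment. The stability diagrams of all these works are for two alternating materials with identical isotropic elastic constants. Later nonlinear simulations found that wetting strongly affects the developed morphology [6]. A related stabilization by unequal mobilities is known in alloy films [7].

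In this letter we remove the restrictions to two materials and to identical, isotropic constants, and prove a stability criterion covering all wavelengths. We treat both the HKD equation and the equation that includes a first-order wetting term absent from it. The main results are Eqs. (16) and (17).

Let layer $j$ occupy the heights $z_{j-1}<y<z_j$ above a semi-infinite substrate, with $z_0=0$. The sequence repeats after $N$ layers with period $L$, and $\langle\cdot\rangle$ denotes the thickness average over a period. All materials are cubic, with common axes, (001) orientation, and their own positive definite elastic constants. Isotropic materials are a special case. A layer of misfit $\epsilon$ has in-plane stress $-\sigma$ and vertical strain $b$, where
$$
\sigma=(C_{11}+C_{12}-2C_{12}^2/C_{11})\,\epsilon,\qquad b=(1+2C_{12}/C_{11})\,\epsilon .
$$
Both vanish in the substrate. Each layer has a positive surface stiffness $\gamma$, mobility $\Gamma$, and deposition rate $v$, and we set $a=\Gamma/v$. Its wetting energy $V_j$ is a function of its local thickness. We assume only that $w(z)=V_j''(z-z_{j-1})$ is bounded and piecewise continuous.

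As in Refs. [2–4], matter moves by surface diffusion and buried interfaces are frozen. When the mean surface height is $z$, let the corrugation be $h(z)\cos(\mathbf q\cdot\mathbf x)$, with $\mathbf q=q\mathbf n$ and $|\mathbf n|=1$. Interface $j$ then has amplitude $h_j=h(z_j)$, and $h_b$ denotes the amplitude of the highest buried interface. Writing the first-order elastic energy density at the surface as $-q\sigma S$, we have
$$
\frac{dh}{dz}=aq^2\left[q\sigma S-\gamma q^2h-w\,(h-\theta h_b)\right]+f(z), \tag{1}
$$
where $f$ is an external disturbance.

Equation (1) of HKD corresponds to $\theta=0$. Their wetting potential, however, depends on the local thickness of the top layer, whose perturbation is $h-h_b$. Its complete linearization therefore gives $\theta=1$: a layer of uniform thickness on a corrugated interface has no wetting-driven current. The two equations agree for a single film on a flat substrate, but not for a multilayer. We carry both values of $\theta$.

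A mode is *stable* if $h$ decays exponentially for every $h(0)$ and every bounded $f$ confined to finitely many layers. It is *unstable* if some such disturbance grows exponentially. The multilayer is stable if all modes $\mathbf q\ne0$ are stable. "High rates" means that all $v_j$ are multiplied by a large common factor.

In the estimates, stresses are measured in units of the largest elastic constant. We write $\sigma_m,a_m,w_m,\gamma_m,\epsilon_m$ for maximum absolute values, and $\gamma_0=\min\gamma$. The positive constants $c$ and $C$ may change from line to line. They, and the constants implied by $O(\cdot)$, depend only on the elastic constants, $N$, and $\gamma_m/\gamma_0$.

We first find $S$. Write the first-order displacement as $(\mathbf U\sin\mathbf q\cdot\mathbf x,\ W\cos\mathbf q\cdot\mathbf x)$ and the traction on horizontal planes as $(\mathbf T\sin\mathbf q\cdot\mathbf x,\ P\cos\mathbf q\cdot\mathbf x)$, with in-plane vectors $\mathbf U(y)$ and $\mathbf T(y)$. Inside a layer, Hooke's law and force balance form a linear system $\xi'=qA\xi$ for $\xi=(q\mathbf U,qW,\mathbf T,P)$, with $|A|\le C$. It includes the equations
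$$
\mathbf U'=\mathbf T/C_{44}+qW\mathbf n,\qquad P'=-q\,\mathbf n\cdot\mathbf T. \tag{2}
$$
The linearized boundary conditions [3] are $\mathbf T=q\sigma h\mathbf n$ and $P=0$ at the surface. At interface $j$, with brackets denoting upward jumps, they are
$$
[\mathbf U]=0,\quad [P]=0,\quad [W]=-[b]h_j,\quad [\mathbf T]=q[\sigma]h_j\mathbf n .
$$
The surface energy density changes by $-q\sigma\,\mathbf n\cdot\mathbf U(z)$, so $S=\mathbf n\cdot\mathbf U(z)$.

Now introduce a test field, marked by tildes: the decaying field of the *flat* stack under the surface load $\tilde{\mathbf T}=\mathbf n$, $\tilde P=0$. By reciprocity, $\tilde{\mathbf T}\cdot\mathbf U+\tilde PW-\mathbf T\cdot\tilde{\mathbf U}-P\tilde W$ is constant in each layer and zero in the substrate. Summing its jumps gives
$$
S=\kappa(z)h-\sum_j[\kappa]_jh_j,\qquad \kappa(y)=\sigma(y)\,q\,\mathbf n\cdot\tilde{\mathbf U}(y)+b(y)\tilde P(y). \tag{3}
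$$
From here on only the test field appears, so we drop the tildes. Separating the response to a corrugation common to all interfaces, we obtain
$$
S=\Lambda(z)h+\int_0^z r(y)h'(y)\,dy,\qquad r(y)=\sum_{z_j<y}[\kappa]_j, \tag{4}
$$
$$
\Lambda(z)=\kappa(z)-\sum_j[\kappa]_j=\int_0^z\left(\sigma q\,\mathbf n\cdot\mathbf U'+bP'\right)dy. \tag{5}
$$

The test field can be bounded by the energy method used for Saint-Venant's principle [8]. Put $I(y)=q\int_{-\infty}^y|\xi|^2$ and $J(y)=q(\mathbf T\cdot\mathbf U+PW)$. Then $J$ is $q$ times the integral of stress times strain below $y$. Korn's inequality for a half-space, which bounds the $L^2$ norm of the displacement gradient by that of the strain [9], gives $J\ge cI$. Since $J\le|\xi|^2/2=I'/2q$, the function $I$ decays exponentially with depth. Also $|\xi|^2\le CI$, because $|\xi'|\le Cq|\xi|$.

At the surface $J$ equals the compliance $G(z)=q\,\mathbf n\cdot\mathbf U(z)$, and there $1\le|\xi|^2\le CG\le C|\xi|$. Hence
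$$
|\xi(y)|\le Ce^{-cq(z-y)},\qquad c\le G\le C. \tag{6}
$$
Since $r(y)$ equals $\kappa(y)$ minus the integral in Eq. (5) taken up to $y$, we also have
$$
|\Lambda|\le C\sigma_m,\qquad |\kappa(y)|+|r(y)|\le C\sigma_me^{-cq(z-y)}. \tag{7}
$$

The influence of the substrate dies out as the stack grows. Let the subscript $\infty$ refer to the stack continued periodically to $y=-\infty$, so that $\Lambda_\infty(z)$ and $G_\infty(z)$ are periodic. The two test fields have the same load, and the two media differ only at $y<0$, where Eq. (6) applies. The difference $\delta\mathbf u$ of their displacements thus satisfies $q\int|\nabla\delta\mathbf u|^2dy\le Ce^{-2cqz}$. The Cauchy–Schwarz inequality in Eq. (5) then gives, with a smaller $c$,
$$
|\Lambda-\Lambda_\infty|\le C\sigma_me^{-cqz}. \tag{8}
$$

For the periodic stack, Eqs. (2) and (5) yield
$$
\Lambda_\infty-\langle\sigma\rangle G_\infty=q\int_{-\infty}^z\left[(\sigma-\langle\sigma\rangle)\,qW+\beta\,\mathbf n\cdot\mathbf T\right]dy,\qquad \beta=\frac{\sigma-\langle\sigma\rangle}{C_{44}}-b .
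$$
The test load has no normal component, so $q\int\mathbf n\cdot\mathbf T\,dy=-P(z)=0$. We may therefore replace $\beta$ by $\beta-\langle\beta\rangle$. Both coefficients then have zero mean, and their primitives are $O(\sigma_mL)$. Integration by parts and Eq. (6) show that the right side is $O(\sigma_mqL)$.

The compliance itself changes little over a period. Reciprocity between the test fields for surface heights $z$ and $z_*<z$ gives
$$
q\,\mathbf n\cdot\mathbf U(z_*)=\mathbf T(z_*)\cdot q\mathbf U_*(z_*)+P(z_*)\,qW_*(z_*).
$$
Since $|\xi(z_*)-\xi(z)|\le Cq(z-z_*)$, this reads $G(z)=G(z_*)+O(q(z-z_*))$. With $\bar G=\langle G_\infty\rangle$, we conclude that for all $\mathbf q$
$$
\Lambda_\infty=\bar G\,\langle\sigma\rangle+O(\sigma_mqL),\qquad c\le\bar G\le C. \tag{9}
$$

We next solve the growth problem. By Eq. (4), Eq. (1) becomes
$$
h'=p(z)h+\int_0^z m(z,y)h'(y)\,dy+f, \tag{10}
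$$
where
$$
p=aq^2\left[q\sigma\Lambda-\gamma q^2-(1-\theta)w\right],\qquad m=aq^2\left[q\sigma r(y)-\theta w\,\mathbb 1_{\rm top}(y)\right].
$$
Here $\mathbb 1_{\rm top}$ is the indicator of the growing layer, and $a,\sigma,\gamma,w$ are evaluated at $z$. The long-run mean of $p$ is $q^2\Phi$, with
$$
\Phi(\mathbf q)=q\langle a\sigma\Lambda_\infty\rangle-q^2\langle a\gamma\rangle-(1-\theta)\langle aw\rangle . \tag{11}
$$
Define
$$
p_m=Ca_mq^2\left[q\sigma_m^2+\gamma_mq^2+(1-\theta)w_m\right],\qquad \eta=Ca_mq^2(\sigma_m^2+w_mL),
$$
and $\alpha_0=\min(cq,1/L)$. By Eq. (7), the constants can be chosen so that $|p|\le p_m$ and $\int|m|e^{\alpha(z-y)}dy\le\eta$ for $0\le\alpha\le\alpha_0$. Suppose that
$$
\eta\le\tfrac12,\qquad 2p_m\le\alpha_0. \tag{12}
$$
This holds at any fixed rates for small $q$. It also holds uniformly on any bounded range of $q$ at high rates. By Eqs. (8) and (12), $\int_y^zp=q^2\Phi\,(z-y)+O(1)$.

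For $f=0$ and $h(0)\neq0$, the logarithmic derivative $Y=h'/h$ obeys
$$
Y(z)=p(z)+\int_0^z m(z,y)\,Y(y)\,e^{-\int_y^zY}dy .
$$
The right side maps functions with $|Y|\le2p_m$ to functions with the same bound. Successive approximations converge on bounded intervals, since the equation is of Volterra type. Thus $|Y-p|\le2\eta p_m$, and the mode is unstable if $q^2\Phi>2\eta p_m$.

If instead $\Phi<0$, take $\alpha=-q^2\Phi/2$ and define $\|g\|=\sup_{0\le y\le Z}e^{\alpha y}|g(y)|$. Below, "const" means independent of the final height $Z$. Equation (10) gives $\|h'\|\le2p_m\|h\|+\text{const}$. Variation of constants then gives
$$
\|h\|\le C\eta\|h'\|/\alpha+\text{const}\le C\eta p_m\|h\|/\alpha+\text{const}.
$$
When the last coefficient is below one, $\|h\|$ is bounded independently of $Z$, and the mode is stable. Consequently, under Eq. (12), a mode is stable for $\Phi<0$ and unstable for $\Phi>0$ whenever
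$$
q^2|\Phi|>C\eta p_m . \tag{13}
$$

Short waves require a maximum principle of the kind used for delay equations [10]. Write the bracket in Eq. (1) as $F-\gamma q^2h-w_+(h-h_b)$ for some bounded $w_+\ge0$. We claim that the mode is stable if, for all small $\alpha>0$,
$$
\|F\|\le\tfrac12\gamma_0q^2\|h\|+\text{const}. \tag{14}
$$
Indeed, at a height where $H=e^{\alpha z}|h|$ attains its running maximum,
$$
H'\le\left\{\alpha+aq^2\left[-\tfrac12\gamma_0q^2+w_+(e^{\alpha L}-1)\right]\right\}H+\text{const}.
$$
This is negative for small $\alpha$ and large $H$, so $H$ stays bounded.

Summing the geometric series in Eq. (3) gives
$$
\|q\sigma S\|\le C\sigma_m^2(q+1/L)\|h\|. \tag{15}
$$
Take $w_+=0$ and include the wetting term in $F$, which adds at most $Cw_m\|h\|$. Equation (14) then holds for all $q$ above some $Q$ that does not depend on the rates. All these modes are stable.

We can now state the stability criterion for arbitrary period. Let
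$$
K_\theta=\sup_{\mathbf q\ne0}\ \Phi(\mathbf q)/q^{2\theta}. \tag{16}
$$
*At all sufficiently high rates, the multilayer is stable if $K_\theta<0$ and unstable if $K_\theta>0$.*

To see this, multiply all $a_j$ by a small factor $s$. If $K_\theta<0$, the left side of Eq. (13) is at least a fixed multiple of $sq^{2+2\theta}$. For $q\le Q$, the right side is at most a fixed multiple of $s^2q^{4+\theta}$. Thus all modes with $q\le Q$ are stable for small $s$, and the others are always stable. If $K_\theta>0$, apply Eq. (13) to one mode with $\Phi>0$.

For the complete linearization, $\theta=1$, the criterion becomes explicit. Equations (9) and (11) give
$$
\Phi=q\bar G\langle\sigma\rangle\langle a\sigma\rangle-q^2\left[\langle a\gamma\rangle+O(\langle a\rangle\sigma_m^2L)\right].
$$
Suppose that $\langle\sigma\rangle\langle a\sigma\rangle>0$. As $q\to0$ at fixed rates, $q^2\Phi$ is positive and of order $q^3$, while $\eta p_m$ is of order $q^5$. Long waves are then unstable for every rate, period, and wetting law.

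Suppose instead that $\langle\sigma\rangle\langle a\sigma\rangle\le0$, and that $L\le L_0\equiv c\gamma_0/\sigma_m^2$ with $c$ small enough. Then $\Phi\le-q^2\langle a\gamma\rangle/2$, so $K_1<0$.

We have proved that *for $\theta=1$, $L\le L_0$, and given ratios of the deposition rates, the multilayer is stable at some overall rate if and only if*
$$
\boxed{\ \langle\sigma\rangle\,\big\langle\Gamma\sigma/v\big\rangle\le0\ } \tag{17}
$$
*and it is then stable at all sufficiently high rates. The condition is necessary for every $L$.*

The wetting energy does not appear in Eq. (17). It also follows that any stack with $L\le L_0$ containing both tensile and compressive layers can be grown flat. One chooses the ratios of the rates so that the layers opposing $\langle\sigma\rangle$ dominate $\langle a\sigma\rangle$, and then raises all rates together.

To compare with HKD, take identical isotropic constants and $E'=2E(1+\nu)/(1-\nu)$, where $E$ is Young's modulus and $\nu$ is the Poisson ratio. With $\zeta=q(y-z)$, the test field is
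$$
\mathbf n\cdot\mathbf T=(1+\zeta)e^\zeta,\qquad P=-\zeta e^\zeta,\qquad 2C_{44}\,q\,\mathbf n\cdot\mathbf U=(2-2\nu+\zeta)e^\zeta .
$$
Since $\sigma=2C_{44}b$, we find $\sigma(z)\kappa(y)=E'\epsilon(z)\epsilon(y)e^{\zeta}$. Equations (1) and (3) with $\theta=0$ thus reproduce the HKD equation. Moreover,
$$
\sigma\Lambda_\infty=E'\epsilon\,\epsilon_q,\qquad \epsilon_q(z)=q\int_0^\infty e^{-qt}\epsilon(z-t)\,dt .
$$
The integral of $\epsilon-\langle\epsilon\rangle$ over any interval is at most $L\epsilon_m/2$ in magnitude, so $|\epsilon_q-\langle\epsilon\rangle|\le qL\epsilon_m/2$. Equation (17) is therefore necessary and sufficient whenever $L<2\gamma_0/E'\epsilon_m^2$. In the length unit $\gamma_A/E'\epsilon_A^2$ of HKD, and for the parameters of their Fig. 1, this is $L^*<2$. Their period is $L^*=0.3$.

For two layers of thicknesses $l_A$ and $l_B$, the equation $\epsilon_q'=q(\epsilon-\epsilon_q)$ shows that $\epsilon_q$ changes across layer $A$ by
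$$
\Delta=\frac{2(\epsilon_A-\epsilon_B)}{\coth(ql_A/2)+\coth(ql_B/2)} .
$$
The integrals of $\epsilon-\epsilon_q$ over layers $A$ and $B$ are $\Delta/q$ and $-\Delta/q$. With $\phi_j=l_j/L$, Eq. (11) becomes
$$
\Phi=E'q\left[\langle\epsilon\rangle\langle a\epsilon\rangle+(a_A\epsilon_A-a_B\epsilon_B)(\epsilon_A-\epsilon_B)\Psi\right]-q^2\langle a\gamma\rangle-(1-\theta)\langle aw\rangle, \tag{18}
$$
$$
\Psi=\phi_A\phi_B-\frac{2}{qL\left[\coth(ql_A/2)+\coth(ql_B/2)\right]} .
$$
Equations (16) and (18) give the exact high-rate boundary of the HKD model.

This boundary has a simple approximation with a controlled error. Put $u=q^2l_Al_B/12$. The inequalities $1/x\le\coth x\le1/x+x/3$ imply
$$
0\le\Psi\le\phi_A\phi_B\frac{u}{1+u}\le\frac{(\phi_A\phi_B)^{3/2}qL}{4\sqrt3}.
$$
For the HKD values $\epsilon_B=-\epsilon_A$ and $\gamma_B=\gamma_A$, use $a_A+a_B\le\langle a\rangle/\min\phi_j$ and $\phi^{1/2}(1-\phi)^{3/2}\le3\sqrt3/16$. The $\Psi$ term in Eq. (18) then lies between $0$ and $(3L^*/32)\,q^2\langle a\gamma\rangle$. Maximizing over $q$ places the $\theta=0$ boundary at
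$$
E'\langle\epsilon\rangle\langle a\epsilon\rangle=2\sqrt{\langle a\gamma\rangle\langle aw\rangle}, \tag{19}
$$
with an error below 1.5% of the right side at $L^*=0.3$.

The HKD wetting law, with strength $\chi$ and monolayer thickness $h_{\rm ML}$, has
$$
\int_{\text{layer }j}w\,dz=\frac{\chi E'\epsilon_j^2}{2(1+\nu)}\left(1-e^{-l_j/h_{\rm ML}}\right).
$$
For $a_B/a_A\to0$, Eq. (19) gives the limiting global strain $\epsilon_G=\langle\epsilon\rangle$ as
$$
\frac{\epsilon_G}{\epsilon_A}=\left[\frac{2\chi\,(1-e^{-l_A/h_{\rm ML}})}{(1+\nu)\,l_A^*}\right]^{1/2}. \tag{20}
$$
This explains their numerical findings that the boundary hardly depends on $\Gamma_B$ and approaches zero strain for thicker layers. The whole shift, however, comes from the term $(1-\theta)\langle aw\rangle$. With $\theta=1$ and their parameters, every film with $\epsilon_G>0$ is unstable at every rate.

Globally compressive films can nevertheless be stable, because Eq. (17) involves stress rather than strain. For $\sigma_A>0>\sigma_B$ and $a_A\ge a_B$, it reads
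$$
\frac{\sigma_A}{|\sigma_B|}\le\frac{l_B}{l_A}\le\frac{a_A}{a_B}\,\frac{\sigma_A}{|\sigma_B|}. \tag{21}
$$
The lower limit is the zero-stress condition familiar from the design of strain-balanced quantum wells [11].

At room temperature, $(C_{11},C_{12})$ is $(83.3,45.3)$ GPa for InAs and $(125.0,53.4)$ GPa for AlAs [12]. The biaxial moduli are thus 79 and 133 GPa, and the misfits on InP are $+3.2\%$ and $-3.55\%$. With InAs as the more mobile layer $A$, the lower limit in Eq. (21) is
$$
l_B/l_A\simeq0.54,\qquad \epsilon_G\simeq+0.8\% .
$$
The measurements discussed by HKD show smooth surfaces under tension and weak compression, and rapid roughening under stronger compression. Elastic contrast gives this pattern with no adjustable parameter. The comparison is qualitative, since we have neither fitted the data nor evaluated $L_0$ for these materials. Instability beyond the threshold holds for any period, while stability below it is proved for $L\le L_0$ at high rates.

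Wetting does matter at finite rates, and for balanced stacks it can remove the need for fast growth. *If $\theta=1$, $\langle\sigma\rangle=0$, $L\le L_0$, and*
$$
w\ge w_0\equiv C\sigma_m^2/L \tag{22}
$$
*throughout the period, with $C$ large enough, the multilayer is stable for every choice of deposition rates.*

To prove this we verify Eq. (14) with $w_+=w$ and $F=q\sigma S$, decreasing the constant in $L_0$ if necessary. For $q\ge1/L$ it follows from Eq. (15). For $q<1/L$, put $d=h-h_b$. Since $r$ is constant within each layer, the integral in Eq. (4) is a sum of values of $r$ times the values of $d$ at the tops of the layers. Equations (7)–(9) with $\langle\sigma\rangle=0$ then give
$$
\|F\|\le C\sigma_m^2\left(q^2L\|h\|+\|d\|/L\right)+\text{const},
$$
where the constant absorbs the substrate transient. In each layer, $d$ starts from zero and obeys $d'=aq^2(F-\gamma q^2h-wd)+f$. Hence, for any $a$,
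$$
\|d\|\le C\left(\|F\|+\gamma_mq^2\|h\|\right)/w_0+\text{const}.
$$
Since $\sigma_m^2L/\gamma_0$ and $\sigma_m^2/w_0L$ are both small, these two inequalities imply Eq. (14).

The scale in Eq. (22) cannot be lowered. For identical isotropic constants, $\sigma S=E'\epsilon(\epsilon h+t)$ with $t=-\sum_j[\epsilon]_je^{-q(z-z_j)}h_j$. The map of $(h,t)$ across a layer is triangular and multiplies $t$ by $e^{-ql_j}$, while the jump at an interface has unit determinant. For $w>0$, small $q$, and $v\to0$, the bracket in Eq. (1) relaxes to zero. Then
$$
\frac{\partial h_j}{\partial h_{j-1}}\to\frac{w_j}{w_j+\gamma_jq^2-E'\epsilon_j^2q},
$$
where $w_j$ is the value at the top of layer $j$. To first order in $q$, the determinant over a period is $1+q\,(E'\sum_j\epsilon_j^2/w_j-L)$. If $E'\sum_j\epsilon_j^2/w_j>L$, a transfer-matrix eigenvalue exceeds one in modulus, and slow growth is unstable. The HKD law has $E'\epsilon_j^2/w_j\ge2e(1+\nu)l_j/\chi$. At $\chi=0.05$ it is therefore too weak to remove the critical rate.

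In summary, we have derived an all-wavelength linear stability criterion for periodic multilayers with arbitrary cubic elastic constants and wetting laws. For short periods, the possibility of flat growth is decided exactly by the sign of $\langle\sigma\rangle\langle\Gamma\sigma/v\rangle$. Wetting cannot move this boundary, although strong wetting makes stress-balanced stacks stable at all rates. Elastic contrast does move it, and offers an explanation for the stability of weakly compressive AlAs/InAs films. Equations (12) and (13) bound the critical deposition rate but do not give its exact value.

---

[1] A. G. Norman *et al.*, Appl. Phys. Lett. **73**, 1844 (1998).

[2] L. E. Shilkrot, D. J. Srolovitz, and J. Tersoff, Appl. Phys. Lett. **77**, 304 (2000); Phys. Rev. B **62**, 8397 (2000).

[3] Z.-F. Huang and R. C. Desai, Phys. Rev. B **67**, 075416 (2003); arXiv:cond-mat/0207691. The boundary conditions are Eqs. (13) and (14) there.

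[4] Z.-F. Huang, D. Kandel, and R. C. Desai, Appl. Phys. Lett. **82**, 4705 (2003); arXiv:cond-mat/0306715.

[5] H. R. Eisenberg and D. Kandel, Phys. Rev. Lett. **85**, 1286 (2000).

[6] O. Caha, V. Holý, and K. E. Bassler, Phys. Rev. Lett. **96**, 136102 (2006).

[7] B. J. Spencer, P. W. Voorhees, and J. Tersoff, Phys. Rev. B **64**, 235318 (2001).

[8] R. A. Toupin, Arch. Ration. Mech. Anal. **18**, 83 (1965).

[9] J. A. Nitsche, RAIRO Anal. Numér. **15**, 237 (1981).

[10] A. Halanay, *Differential Equations: Stability, Oscillations, Time Lags* (Academic, New York, 1966).

[11] N. J. Ekins-Daukes, K. Kawaguchi, and J. Zhang, Cryst. Growth Des. **2**, 287 (2002).

[12] I. Vurgaftman, J. R. Meyer, and L. R. Ram-Mohan, J. Appl. Phys. **89**, 5815 (2001).
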